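# Fundamental groups of compactified moduli spaces of abelian varieties with level structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hulek and Sankaran proved that smooth compactifications of the moduli space of $(1,p)$-polarised abelian surfaces with canonical level structure are simply connected. We prove this in every dimension at least two, for every polarisation type and every level structure given by torsion points, also allowing real multiplication. We then compute the fundamental group for theta, bilevel and $\Gamma_0(p)$ structures. Finally, we determine exactly which finite simple groups are fundamental groups of Siegel modular threefolds.

## 1. Introduction

Let $F$ be a totally real number field, $(V,\omega)$ a symplectic $F$-space of dimension $2g$, and $G=\mathrm{Sp}(V)$. **We assume throughout that $g[F:\mathbb Q]\ge2$**, which excludes only modular curves.

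An arithmetic subgroup $\Gamma\subset G(F)$ acts on $D=\mathbb H_g^{[F:\mathbb Q]}$, a product of Siegel upper half-spaces. Let $X_\Gamma$ be a smooth projective variety birational to $\Gamma\backslash D$. Its fundamental group does not depend on the choice of model. When $F=\mathbb Q$ and $g=2$, we call $X_\Gamma$ a *Siegel modular threefold*.

### Previous results

For $F=\mathbb Q$, simple connectivity of $X_\Gamma$ was proved for:

- principal polarisations with full level structure, by Heidrich–Knöller [HK] and Knöller [Kn];
- type $(1,p)$ with canonical level structure, $p$ an odd prime, by Hulek–Sankaran [HS1];
- type $(1,p)$ without level structure, by Sankaran [Sa], and then all types $(1,t)$ without level structure, by Gritsenko–Hulek–Sankaran [GHS].

For Hilbert modular surfaces see [vdG].

Sankaran [Sa], for neat $\Gamma$, and Kasparian–Sankaran [KS], in general, describe $\pi_1(X_\Gamma)$ as a quotient of $\Gamma$. Analogues for Satake compactifications are in [JMSS]. These descriptions leave the quotient to be computed for a given $\Gamma$. Sankaran's construction shows that every finite group occurs for *some* $g$, and that the dihedral group of order $8$ occurs for $g=2$ [HS2, §II.3].

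### New results

For $\mathcal O_F$-lattices $L\subset M$ in $V$, put
$$\Gamma(M/L)=\{\gamma\in G(F):(\gamma-1)M\subset L\}.$$
Since $\det\gamma=1$, this is the group of symplectic automorphisms that preserve $L$ and $M$ and act trivially on $M/L$. A *transvection* is a map $x\mapsto x+c\,\omega(u,x)u$.

**Theorem A.** *For all lattices $L\subset M$, the group $\Gamma=\Gamma(M/L)$ is generated by transvections, and $X_\Gamma$ is simply connected. If $F=\mathbb Q$, the smooth locus of every toroidal compactification of $\Gamma\backslash D$ is also simply connected.*

For $F=\mathbb Q$, these spaces $\Gamma\backslash D$ are the connected components of the moduli spaces of tuples $(A,\lambda,x_1,\dots,x_r)$, where $\lambda$ is a polarisation of any type and the $x_i$ are torsion points. Here $L=H_1(A,\mathbb Z)$, and $M/L$ is generated by the $x_i$. Canonical level structure corresponds to the dual lattice $M=L^\vee$, and full level $n$ to $M=n^{-1}L$. The theorem of [HS1] is the case of type $(1,p)$ with $M=L^\vee$.

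Other classical level structures can give a nontrivial group. Let $F=\mathbb Q$ and let $L$ have type $d_1\mid\dots\mid d_g$. A symmetric line bundle in the class of the polarisation corresponds to a map $q:L\to\mathbb F_2$ with $q(x+y)=q(x)+q(y)+\omega(x,y)$. The group acting trivially on its theta group is
$$\Gamma_q=\{\gamma\in\Gamma(L^\vee/L):\ q(\gamma x-x)\equiv\omega(\gamma x,x)\bmod 2\ \text{ for all }x\in L^\vee\}.$$
The case $q=0$ requires $d_1$ to be even. For type $(n,\dots,n)$ it gives Igusa's group $\Gamma(n,2n)$.

For type $(1,t)$, Mukai's bilevel group [Mu] is $\Gamma(L^\vee/L)\cap\Gamma(t^{-1}L/L^\vee)$. For a prime $p$, the group $\Gamma_0(p)\subset\mathrm{Sp}_{2g}(\mathbb Z)$ is the stabiliser of a Lagrangian subspace of $\mathbb F_p^{2g}$.

**Theorem B.** *Let $F=\mathbb Q$ and $g\ge2$.*

1. *If $q=0$ and $d_1\ge4$, then $\pi_1(X_{\Gamma_q})\cong\mathbb Z/2$. In all other cases $X_{\Gamma_q}$ is simply connected.*
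2. *The bilevel threefold of type $(1,t)$ is simply connected for every $t$.*
3. *Put $w_g=\operatorname{lcm}\{m:\varphi(m)\le2g\}$. Then $\pi_1(X_{\Gamma_0(p)})$ is cyclic, of order*
$$\frac{p-1}{\gcd(p-1,w_g)}\ \text{ if }p\not\equiv1\bmod 8,\qquad \frac{2(p-1)}{\gcd(p-1,w_g)}\ \text{ if }p\equiv1\bmod 8 .$$

For example, $w_2=120$, so the threefold $X_{\Gamma_0(p)}$ is simply connected exactly for $p=2,3,5,7,11,13,31,61$.

**Theorem C.** *A finite simple group is the fundamental group of a Siegel modular threefold if and only if it is cyclic, or $\mathrm{PSL}_2(\mathbb F_p)$ for a prime $p\ge5$, or $A_6$, or $A_7$. No other simple group occurs even as a composition factor.*

To my knowledge these theorems are new, apart from special cases such as those listed above.

**A correction.** The arXiv version of [Sa, Theorem 3.4] asserts that $\pi_1=(\mathbb Z/2)^2$ for type $(1,3)$ with full level $2$, the Barth–Nieto double cover. By Theorem A this group is trivial. The two elements $\tilde M_3^2,\tilde M_4^2$ said there to survive both satisfy $(\gamma-1)^2=0$, so they are in fact killed by [Sa, Theorem 1.4].

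### Method and quoted results

The main step is Lemma 3, a generation theorem for an arbitrary pair of lattices over a discrete valuation ring. It adapts Dieudonné's argument over fields, which enlarges the fixed space of an isometry one dimension at a time. For earlier generation results see [Kl, Ri] in the local case and [Me, BMS, Ja] in the global case. Passing from local to global generation by the congruence subgroup property is an idea used by Kneser and in [GHS] for orthogonal groups.

Let $\mathbb A$ be the finite adeles of $F$, and $\Delta$ the unit disc. We use the following standard results.

- **Strong approximation.** $G(F)$ is dense in $G(\mathbb A)$.
- **Normal subgroup theorem** [Ma]. Every infinite normal subgroup of $\Gamma$ has finite index.
- **Congruence subgroup property** [BMS, Se]. Every arithmetic subgroup of $G(F)$ is a congruence subgroup.
- **Extension and monodromy theorems** [Bo; Sch, Theorem 6.1]. Let $f:\mathbb H_1\to D$ be holomorphic, with $f(z+1)=\gamma f(z)$ for some $\gamma\in\Gamma$. Then the induced map $\Delta^*\to\Gamma\backslash D$ extends to a holomorphic map from $\Delta$ to the Baily–Borel compactification. Moreover $(\gamma^k-1)^2=0$ for some $k\ge1$. (The case where $\Gamma$ has torsion reduces to the torsion-free case by a cyclic cover of $\Delta^*$.)
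- **Minkowski–Serre lemma.** An integer matrix congruent to $1$ modulo some $n\ge3$ has no root of unity other than $1$ as an eigenvalue.

Further facts, needed only for Theorem C, are stated in §6.

## 2. The fundamental group as a quotient of $\Gamma$

Call $\gamma$ a *monodromy element* if $(\gamma^k-1)^2=0$ for some $k\ge1$. Its Jordan decomposition is then $\gamma=s(1+N)$, with $s$ of finite order, $N\in\mathfrak{sp}(V)$, $N^2=0$ and $sN=Ns$. Let $R(\Gamma)$ be the normal subgroup of $\Gamma$ generated by its monodromy elements.

For an isotropic subspace $W$, let
$$U_W=\{1+N:N\in\mathfrak{sp}(V),\ NV\subset W\}.$$
This is a vector group isomorphic to $\mathrm{Sym}^2W$. Every symplectic $u$ with $(u-1)^2=0$ lies in $U_W$ for $W=(u-1)V$.

The next proposition is a variant of results in [Sa, GHS, KS]. We prove it in the form we need.

**Proposition 1.** $\pi_1(X_\Gamma)\cong\Gamma/R(\Gamma)$.

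*Proof.* Put $Z=\Gamma\cap\{\pm1\}$, and let $D^\circ\subset D$ be the set where $\Gamma/Z$ acts freely. Its complement is a locally finite union of closed complex submanifolds. The quotient $U=\Gamma\backslash D^\circ$ is smooth and Zariski open in $\Gamma\backslash D$. Choose $X=X_\Gamma$ to contain $U$ as the complement of a normal crossing divisor.

We first note the following.

$(*)$ *Suppose that $f:\mathbb H_1\to D$ is holomorphic, that $f(z+1)=\gamma f(z)$ with $\gamma\in\Gamma$, and that the image of $f$ meets $D^\circ$. Then small circles about $0$ in $\Delta^*$ map into $U$ and are null-homotopic in $X$.*

Indeed, the map on $\Delta^*$ extends to the Baily–Borel compactification. The preimage of the complement of $U$ is a proper analytic subset of $\Delta$, hence discrete. Composing with the birational map to $X$ gives a meromorphic map from a disc to a projective variety, and such a map is holomorphic. This proves $(*)$.

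The covering $D^\circ\to U$ gives a surjection $\pi_1(U)\to\Gamma/Z$ with kernel $\pi_1(D^\circ)$. Since $D$ is simply connected, this kernel is normally generated by small circles around the divisors in $D\setminus D^\circ$. These die in $X$, by $(*)$ with $\gamma=1$.

The map $\pi_1(U)\to\pi_1(X)$ is onto, and its kernel is normally generated by small circles around the components of $X\setminus U$. Thus $\pi_1(X)=\Gamma/R'$, where $R'$ is normally generated by $Z$ and the monodromies of these circles. The monodromy theorem gives $R'\subset R(\Gamma)$.

Conversely, let $\gamma=s(1+N)\in\Gamma$ be a monodromy element, and put $W=NV$. In suitable coordinates on $D$, the group $U_W$ acts by translations $\tau\mapsto\tau+S$, where $S$ is a tuple of real symmetric matrices. Call $N$ *nonnegative* if its matrices are positive semidefinite.

If $W\ne0$, averaging gives an $s$-invariant, totally positive definite $N_0\in\mathrm{Sym}^2W$. For $m$ sufficiently large and divisible, $1+mN_0\in\Gamma$ and $N+mN_0$ is nonnegative. Since
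$$\gamma=s(1+N+mN_0)\cdot(1+mN_0)^{-1},$$
it suffices to prove $\gamma\in R'$ when $N$ is nonnegative.

The element $s$ fixes a point of $D$. On a suitable coordinate polydisc about that point it acts as $\operatorname{diag}(e^{2\pi ia_j})$, with rational $a_j>0$. Choose a point $(c_j)$ of the polydisc lying in $D^\circ$. For $\operatorname{Im}z\ge0$ set
$$h(z)=(c_je^{2\pi ia_jz})_j,\qquad f(z)=\exp(zN)\,h(z),$$
using the action on the compact dual of $D$. Then $f(z)\in D$, since $N$ is nonnegative. Also $f(z+1)=\gamma f(z)$, since $s$ commutes with $N$. Finally $f(z)\in D^\circ$ for $z$ near $0$. By $(*)$, $\gamma\in R'$. ∎

## 3. From local to global

We regard each $G(F_{\mathfrak p})$ as a subgroup of $G(\mathbb A)$.

**Lemma 2.** *Fix $1\le r\le g$. Let $R$ be a normal subgroup of $\Gamma$ containing $\Gamma\cap U_W$ for every isotropic $W\subset V$ of dimension $r$. Let $K$ and $C$ be the closures of $\Gamma$ and $R$ in $G(\mathbb A)$.*

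*Then $C$ is open and $\Gamma/R\cong K/C$. Moreover, for every prime $\mathfrak p$, the group $C$ contains every $u\in K\cap G(F_{\mathfrak p})$ with $(u-1)^2=0$ and $\operatorname{rank}(u-1)\le r$.*

*Proof.* The group $R$ is infinite, so it has finite index, and so it is a congruence subgroup. By strong approximation, $K$ and $C$ are compact open, with
$$\Gamma=K\cap G(F),\qquad R=C\cap G(F),\qquad K=\Gamma C.$$
This gives $\Gamma/R\cong K/C$.

Fix an isotropic $W\subset V$ of dimension $r$. By Witt's theorem, $u\in hU_W(F_{\mathfrak p})h^{-1}$ for some $h\in G(F_{\mathfrak p})$. By strong approximation, $h=cb$ with $c\in C$ and $b\in G(F)$. Hence
$$c^{-1}uc\in K\cap U_{bW}(\mathbb A).$$
Now $U_{bW}(F)$ is dense in $U_{bW}(\mathbb A)$ and $K$ is open. So this intersection is the closure of $\Gamma\cap U_{bW}$, and it lies in $C$. Therefore $u\in C$. ∎

## 4. Proof of Theorem A

For a symplectic map $\gamma$, define the bilinear form
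$$B_\gamma(x,y)=\omega(\gamma x-x,\,y),$$
a version of Wall's form. Direct calculation gives
$$B_{\gamma\delta}(x,y)=B_\gamma(x,y)+B_\delta(x,\gamma^{-1}y),\tag{1}$$
$$B_\gamma(y,x)=-B_{\gamma^{-1}}(x,y).\tag{2}$$
For a linear form $\ell=\omega(u,\cdot)$ and a scalar $c$, let $T(\ell,c)$ be the transvection $x\mapsto x+c\,\ell(x)u$. It fixes $\ker\ell$ pointwise, and its form is $c\,\ell(x)\ell(y)$.

**Lemma 3.** *Let $\mathfrak o$ be a discrete valuation ring with uniformiser $\varpi$. Let $L\subset M$ be lattices in a symplectic space $V$ of dimension $2g$ over its fraction field. Then every element of*
$$K=\{\gamma\in\mathrm{Sp}(V):(\gamma-1)M\subset L\}$$
*is a product of at most $4g$ transvections belonging to $K$.*

*Proof.* Put $Q=L^\vee=\{y:\omega(L,y)\subset\mathfrak o\}$. The group $K$ preserves $M$ and $Q$. A symplectic map $\gamma$ lies in $K$ if and only if $B_\gamma(M,Q)\subset\mathfrak o$.

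Let $1\ne\gamma\in K$ and $W=\ker(\gamma-1)$. It suffices to find transvections $T,T'\in K$, possibly trivial, such that the fixed space of $T^{-1}\gamma T'$ strictly contains $W$.

Use bars for images in $\bar V=V/W$. Choose a power $a$ of $\varpi$ such that the lattice $\Lambda=a\bar Q$ satisfies
$$\bar M\subset\Lambda,\qquad \bar M\not\subset\varpi\Lambda .$$
Choose $e\in M$ with $\bar e\notin\varpi\Lambda$. Call a linear form $\ell$ on $\bar V$ *integral* if $\ell(\Lambda)\subset\mathfrak o$. We make two observations.

(i) *If $\ell$ is integral and $c\in\mathfrak o$, then $T(\ell,ac)$ lies in $K$ and fixes $W$ pointwise.* Indeed,
$$ac\,\ell(\bar M)\,\ell(\bar Q)\subset c\,\ell(\Lambda)\,\ell(\Lambda)\subset\mathfrak o .$$

(ii) *If $\delta\in K$ fixes $W$ pointwise, then $\ell_\delta=a^{-1}B_\delta(e,\cdot)$ is an integral form on $\bar V$.* Indeed, it vanishes on $W$ by (2), and $\ell_\delta(\Lambda)=B_\delta(e,Q)\subset\mathfrak o$.

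We now choose $T'$ so that $\ell_{\gamma T'}(\bar e)$ is a unit. If $\ell_\gamma(\bar e)$ is a unit, take $T'=1$.

Otherwise, note that $\gamma$ acts on $\bar V$ and preserves $\Lambda$. So both $\bar e$ and $\gamma^{-1}\bar e$ are nonzero in $\Lambda/\varpi\Lambda$. Over any field, including $\mathbb F_2$, some linear form is nonzero on two given nonzero vectors. Hence there is an integral $\ell$ such that $\ell(\bar e)$ and $\ell(\gamma^{-1}\bar e)$ are units. Take $T'=T(\ell,a)$. By (1),
$$\ell_{\gamma T'}(\bar e)=\ell_\gamma(\bar e)+\ell(\bar e)\,\ell(\gamma^{-1}\bar e),$$
and this is a unit.

Put $\delta=\gamma T'$ and $T=T(\ell_\delta,\ a/\ell_\delta(\bar e))$. By (i) and (ii), $T$ lies in $K$ and fixes $W$ pointwise. Moreover
$$B_T(e,\cdot)=a\ell_\delta=B_\delta(e,\cdot),$$
so $Te=\delta e$. Thus $T^{-1}\delta$ fixes $W$ pointwise and also fixes $e\notin W$. ∎

*Proof of Theorem A.* Let $R$ be the normal subgroup generated by the transvections in $\Gamma=\Gamma(M/L)$. By strong approximation, the closure of $\Gamma$ is $K=\prod_{\mathfrak p}K_{\mathfrak p}$, where $K_{\mathfrak p}$ is the group of Lemma 3 for $L_{\mathfrak p}\subset M_{\mathfrak p}$.

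By Lemma 3, and Lemma 2 with $r=1$, the closure $C$ of $R$ contains every $K_{\mathfrak p}$. Hence $C=K$ and $R=\Gamma$. Transvections are monodromy elements, so $X_\Gamma$ is simply connected by Proposition 1.

Now let $F=\mathbb Q$, and let $Y$ be the smooth locus of a toroidal compactification $\bar Y$. As $\bar Y$ is normal, $\bar Y\setminus Y$ has codimension at least two. In the notation of §2, the map $\pi_1(U)\to\pi_1(Y)$ is onto.

The map $D\to\bar Y$ has discrete fibres, so a general point of each divisor in $D\setminus D^\circ$ maps into $Y$. The circles normally generating $\pi_1(D^\circ)$ therefore die in $Y$. We obtain a surjection $\Gamma\to\pi_1(Y)$.

For a line $W$, the group $\Gamma\cap U_W$ is generated, in suitable coordinates, by $\tau_{11}\mapsto\tau_{11}+b$ with $b>0$. The toroidal construction adds to $(\Gamma\cap U_W)\backslash D$ the divisor on which the coordinate $e^{2\pi i\tau_{11}/b}$ vanishes. The resulting manifold maps to $\bar Y$ with discrete fibres. A small transversal disc at a general point of this divisor maps into $Y$, and its boundary represents the generator. So every transvection dies in $\pi_1(Y)$, and $\pi_1(Y)=1$. ∎

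## 5. Proof of Theorem B

Here $F=\mathbb Q$. By Theorem A, $R(\Gamma)$ contains every subgroup of $\Gamma$ of the form $\Gamma(M/L)$.

Write $T_u(x)=x+\omega(u,x)u$. When $\omega(u,v)=0$, write
$$E_{u,v}(x)=x+\omega(u,x)v+\omega(v,x)u.$$
This map is symplectic and satisfies $(E_{u,v}-1)^2=0$.

### 5.1. Theta structures

Put $P=L^\vee$. The theta group is the quotient of $P\times\mathbb C^*$, with product
$$(x,\alpha)(y,\beta)=(x+y,\ \alpha\beta e^{\pi i\omega(x,y)}),$$
by the central subgroup $\{(l,(-1)^{q(l)}):l\in L\}$. The definition of $\Gamma_q$ says that $(x,\alpha)\mapsto(\gamma x,\alpha)$ induces the identity on this quotient. In particular $\Gamma_q$ is a group. It contains $\Gamma(P/2L)$, and hence so does $R=R(\Gamma_q)$.

The form $\omega$ pairs $\bar L=L/2L$ perfectly with $\bar P=P/2P$. For $\gamma\in\Gamma(P/L)$, let $b_\gamma$ be the form $B_\gamma\bmod2$ on $\bar P$. Its left kernel is $\{x:(\gamma-1)x\in2L\}$, and by (2) this is also its right kernel. We need three further properties.

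- We have $b_\gamma=0$ exactly when $\gamma\in\Gamma(P/2L)$.
- The kernel of $b_{\delta^{-1}\gamma}$ is the left kernel of $b_\gamma-b_\delta$, because $\delta^{-1}\gamma-1=\delta^{-1}(\gamma-\delta)$.
- By (1), $b_{\gamma\delta}=b_\gamma+b_\delta$ whenever $(\gamma-1)P$ and $(\delta-1)P$ are orthogonal modulo $2$.

Identify $\bigwedge^2\bar L$ with the alternating forms on $\bar P$, by
$$(u\wedge v)(x,y)=\omega(u,x)\omega(v,y)+\omega(v,x)\omega(u,y).$$
Let $u,v\in L$. If $q(u)=1$, then $T_u\in\Gamma_q$, so $T_u\in R$. If $q(u)=q(v)=0$ and $\omega(u,v)=0$, then likewise $E_{u,v}\in R$, and its form is $u\wedge v$.

**The case $q\ne0$.** We prove that every $\gamma\in\Gamma_q$ lies in $R$, by induction on the rank of $b_\gamma$. Suppose $b_\gamma\neq0$.

If $b_\gamma(x,x)=1$ for some $x\in P$, put $u=\gamma x-x$. Then $q(u)=1$, so $T_u\in R$. The left kernel of $b_\gamma-b_{T_u}$ contains both $x$ and the kernel of $b_\gamma$. So induction applies to $T_u^{-1}\gamma$.

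Otherwise $b_\gamma$ is alternating, and $q$ vanishes on $(\gamma-1)P$. Choose $x,y\in P$ with $b_\gamma(x,y)=1$, and put $u=\gamma x-x$ and $v=\gamma y-y$. Then $q(u)=q(v)=0$ and $\omega(u,v)$ is even. The kernel of $b_\gamma-u\wedge v$ contains $x$, $y$ and the kernel of $b_\gamma$. So it suffices to find $\delta\in R$ with $b_\delta=u\wedge v$.

- Suppose $\omega(u,z)$ is odd for some $z\in L$. Put $v'=\omega(u,z)v-\omega(u,v)z$. Then $v'\equiv v\bmod 2L$ and $\omega(u,v')=0$, so we may take $\delta=E_{u,v'}$. The same works with $u$ and $v$ exchanged.
- Suppose $u$ and $v$ are both orthogonal to $L$ modulo $2$. Choose $a\in L$ with $q(a)=1$. The vectors $a,\ a+u,\ a+v,\ a+u+v$ all have $q=1$ and are pairwise orthogonal modulo $2$. The product of their four transvections lies in $R$ and has form $u\wedge v$.

Hence $R=\Gamma_q$.

**The case $q=0$.** Now $d_1$ is even, so $\gamma\mapsto b_\gamma$ is additive on all of $\Gamma(P/L)$. The group $\Gamma_q$ consists of those $\gamma$ for which $b_\gamma$ is alternating. Since $T_uT_vT_{u+v}$ has form $u\wedge v$, we get
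$$\Gamma_q/\Gamma(P/2L)\cong\textstyle\bigwedge^2\bar L .$$
Define a surjection $\epsilon:\bigwedge^2\bar L\to\mathbb F_2$ by $\epsilon(u\wedge v)=\omega(u,v)/d_1\bmod 2$, and regard it as a character of $\Gamma_q$.

Take a symplectic basis $e_i,f_i$ of $L$ with $\omega(e_i,f_i)=d_i$. The kernel of $\epsilon$ is spanned by the wedges of basis vectors with different indices, together with
$$(e_1+e_i)\wedge\bigl(f_i-\tfrac{d_i}{d_1}f_1\bigr),\qquad 2\le i\le g.$$
All of these are wedges of orthogonal vectors. Hence $\ker\epsilon\subset R$.

If $d_1=2$, consider the involution that negates $e_1,f_1$ and fixes the other basis vectors. It lies in $\Gamma_q$ and has form $e_1\wedge f_1$. It is a monodromy element on which $\epsilon=1$, so $R=\Gamma_q$.

If $d_1\ge4$, note that $\Gamma_q$ acts trivially on $L/d_1L$. By the Minkowski–Serre lemma, every monodromy element of $\Gamma_q$ is of the form $\gamma=1+N$ with $N^2=0$. Then $NP$ lies in the primitive isotropic sublattice $L_0=L\cap NV$. So $b_\gamma\in\bigwedge^2(L_0/2L_0)$, and $\epsilon(\gamma)=0$. Thus $R=\ker\epsilon$, and Proposition 1 gives $\pi_1\cong\mathbb Z/2$. ∎

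For $\Gamma(4,8)$, the subgroup $\ker\epsilon$ is the group $\Gamma(2,4,8)$ studied in [vGvS].

### 5.2. Bilevel structures

Write $L=L_1\perp L_2$, where $\omega$ is unimodular on $L_1$ and is $t$ times a unimodular form on $L_2$. Then $L^\vee=L_1\oplus t^{-1}L_2$. On the bilevel group $\Gamma$, the map $\gamma\mapsto\gamma-1$ induces a homomorphism
$$\Gamma\longrightarrow\operatorname{Hom}(t^{-1}L/L^\vee,\ L^\vee/L)=\operatorname{Hom}(t^{-1}L_1/L_1,\ t^{-1}L_2/L_2).$$
Its kernel is $\Gamma(t^{-1}L/L)$, which lies in $R(\Gamma)$. The elements $E_{u,v}$ with $u\in L_1$ and $v\in L_2$ belong to $\Gamma$, and their images generate the target. Hence $R(\Gamma)=\Gamma$. ∎

### 5.3. The group $\Gamma_0(p)$

Let $e_i,f_i$ be the standard basis of $L=\mathbb Z^{2g}$, and let $\Gamma=\Gamma_0(p)$ be the stabiliser of $\Lambda=\langle e_1,\dots,e_g\rangle\subset\mathbb F_p^{2g}$. Restriction $\Gamma\to\mathrm{GL}(\Lambda)$ is onto. Its kernel is $\Gamma(M/L)$, where $M=L+\sum\mathbb Z\,e_i/p$. The elements $E_{e_i,f_j}$ with $i\ne j$ map to generators of $\mathrm{SL}(\Lambda)$. Therefore
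$$\pi_1(X_\Gamma)\cong\mathbb F_p^\times/S,$$
where $S$ is generated by the numbers $\det(\gamma|\Lambda)$ for monodromy elements $\gamma\in\Gamma$.

We may assume that $p$ is odd. By conjugation, $S$ contains $\det(\gamma|\Lambda')$ for every monodromy element $\gamma\in\mathrm{Sp}_{2g}(\mathbb Z)$ and every $\gamma$-stable Lagrangian $\Lambda'\subset\mathbb F_p^{2g}$.

Put $n=\gcd(p-1,w_g)$. The characteristic polynomial of a monodromy element is a product of cyclotomic polynomials $\Phi_m$ with $\varphi(m)\le2g$. So $|S|$ divides $n$.

*Lower bound.* Negating $e_1$ and $f_1$ shows that $-1\in S$. Let $m>2$ be a prime power dividing $n$, so that $\varphi(m)\le2g$. Let $\zeta$ be a primitive complex $m$-th root of unity and $\psi$ the minimal polynomial of $\zeta+\zeta^{-1}$.

The purely imaginary number $\xi=(\zeta-\zeta^{-1})\psi'(\zeta+\zeta^{-1})$ generates the different of $\mathbb Z[\zeta]$. So $\operatorname{Tr}(x\bar y/\xi)$ is a unimodular alternating form on $\mathbb Z[\zeta]$. Multiplication by $\zeta$, extended by the identity, gives an element of finite order in $\mathrm{Sp}_{2g}(\mathbb Z)$ with characteristic polynomial $\Phi_m(x)(x-1)^{2g-\varphi(m)}$.

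Modulo $p$ this element is diagonalisable. Let $z\in\mathbb F_p^\times$ have order $m$. We obtain a stable Lagrangian by choosing one eigenline for each pair of eigenvalues $\{z^a,z^{-a}\}$, together with a Lagrangian in the fixed space. Changing the choice for $\{z,z^{-1}\}$ shows that $z^2\in S$. If $m=4$ there is only one pair, and $z\in S$.

It follows that $|S|$ is $n$ or $n/2$, and that $|S|=n$ if $p\not\equiv1\bmod8$.

*The case $p\equiv1\bmod8$.* Let $2^c$ be the largest power of $2$ dividing $n$. Since $8\mid w_g$, we have $c\ge3$. Let $\gamma\in\Gamma$ be a monodromy element, and let $\Sigma$ be the multiset of $2$-primary parts of the eigenvalues of $\gamma|\Lambda$ in $\bar{\mathbb F}_p^\times$. We show that the product of the elements of $\Sigma$ has order dividing $2^{c-1}$. This will give $|S|=n/2$.

The multiset $\Sigma$ is stable under Frobenius, and $\Sigma\sqcup\Sigma^{-1}$ consists of the $2$-primary parts of all the eigenvalues of $\gamma\bmod p$. The characteristic polynomial is a product of cyclotomic polynomials. So all elements of order $2^a$ occur in $\Sigma\sqcup\Sigma^{-1}$ with a common multiplicity $\nu_a$, and $\nu_a=0$ unless $2^a\mid w_g$.

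Elements of order less than $2^c$ can be ignored. Let $a\ge c$ and $\nu_a\ne0$. Then $\Sigma$ has $\nu_a2^{a-2}$ elements of order $2^a$. If $a>c$, then $2^c$ exactly divides $p-1$. In all cases, therefore, the Frobenius orbit of such an element $\eta$ has size $k=2^{a-c}$.

The product over this orbit is $\eta^{(p^k-1)/(p-1)}$. It has order exactly $2^c$, because the exponent has $2$-adic valuation $a-c$. The number of orbits, counted with multiplicity, is $\nu_a2^{c-2}$, which is even. A product of an even number of roots of unity of order $2^c$ has order dividing $2^{c-1}$, as required. ∎

## 6. Proof of Theorem C

Let $\mathcal S$ consist of $A_6$, $A_7$ and the groups $\mathrm{PSL}_2(\mathbb F_p)$ for primes $p\ge5$. Recall that $A_5\cong\mathrm{PSL}_2(\mathbb F_5)$, $A_6\cong\mathrm{PSL}_2(\mathbb F_9)$ and $\mathrm{Sp}_4(\mathbb F_2)\cong S_6$. A *section* of a group is a quotient of a subgroup; for profinite groups we mean a continuous quotient of a closed subgroup. We use the following known facts.

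**(F1)** A compact subgroup of $\mathrm{Sp}_4(\mathbb Q_p)$ is conjugate under $\mathrm{GSp}_4(\mathbb Q_p)$ into $\mathrm{Sp}_4(\mathbb Z_p)$ or into the paramodular group. The latter is an extension of $\mathrm{SL}_2(\mathbb F_p)^2$ by a pro-$p$ group.

**(F2)** ([Mi]; [BHR, Tables 8.12, 8.13].) For odd $p$, a maximal subgroup of $\mathrm{Sp}_4(\mathbb F_p)$ is either a field extension subgroup $\mathrm{SL}_2(\mathbb F_{p^2}).2$, or has all its nonabelian composition factors among $\mathrm{PSL}_2(\mathbb F_p),A_5,A_6,A_7$. The nonsplit double cover $2.A_7$ is an absolutely irreducible subgroup of $\mathrm{Sp}_4(\mathbb F_7)$.

**(F3)** (Dickson's theorem, and the subgroups of $A_7$.) All nonabelian simple sections of groups in $\mathcal S$ belong to $\mathcal S$. So do all proper nonabelian simple sections of $\mathrm{PSL}_2(\mathbb F_{p^2})$.

**(F4)** [LSTX, Theorem 1]. A closed subgroup of $\mathrm{Sp}_4(\mathbb Z_p)$ that surjects onto $\mathrm{Sp}_4(\mathbb F_p)$ is the whole group.

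### 6.1. Existence

We adapt the construction of Raghunathan and Sankaran [Sa, Theorem 3.1], using auxiliary level $2$ in order to kill the centre.

Let $p$ be odd, and let $H\subset\mathrm{Sp}_4(\mathbb F_p)$ be a subgroup with two properties: $-1$ is its unique involution, and no $1\ne h\in H$ satisfies $(h-1)^2=0$. Put
$$\Gamma=\{\gamma\in\mathrm{Sp}_4(\mathbb Z):\gamma\equiv1\bmod2,\ \ \gamma\bmod p\in H\}.$$
Reduction $\Gamma\to H$ is onto. Its kernel, the principal congruence subgroup of level $2p$, lies in $R(\Gamma)$. So does $-1$.

If $\gamma\in\Gamma$ is a monodromy element, then $\gamma^2\equiv1\bmod4$. The Minkowski–Serre lemma gives $(\gamma^2-1)^2=0$. Hence $\gamma^2\equiv1\bmod p$, and so $\gamma\equiv\pm1\bmod p$. By Proposition 1,
$$\pi_1(X_\Gamma)\cong H/\{\pm1\}.$$

To obtain $\mathbb Z/m$, take $p\equiv1\bmod 2m$ and $H=\{\operatorname{diag}(a,a,a^{-1},a^{-1}):a^{2m}=1\}$.

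To obtain $\mathrm{PSL}_2(\mathbb F_p)$ with $p\ge5$, take $H=\mathrm{SL}_2(\mathbb F_p)$ acting on $\mathrm{Sym}^3\mathbb F_p^2$. Its nontrivial unipotent elements have a single Jordan block of size $4$.

To obtain $A_7$ and $A_6$, take $p=7$, and let $H$ be $2.A_7$ or the preimage of $A_6$ in it. Double transpositions lift to elements of order $4$, so $-1$ is the unique involution.

It remains to check the second property for $2.A_7$. If it failed, then by Sylow's theorem every element of order $7$ would satisfy $(h-1)^2=0$. Since $A_7$ is generated by two $7$-cycles, $2.A_7$ would be generated by two elements $1+N_1$ and $1+N_2$ with $N_1^2=N_2^2=0$. Over $\bar{\mathbb F}_7$, choose an eigenvector $v$ of $N_1N_2$ in $\ker N_1$. Then $\langle v,N_2v\rangle$ is stable under both generators, contradicting absolute irreducibility.

### 6.2. No other composition factors

**Lemma 4.** *Let $p\ge5$, and let $H\subset\mathrm{Sp}_4(\mathbb Z_p)$ be a closed subgroup whose reduction contains a field extension subgroup $\mathrm{SL}_2(\mathbb F_{p^2})$. Then $H$ contains an element $u\not\equiv1\bmod p$ with $(u-1)^2=0$.*

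*Proof.* Let $\lambda$ generate $\mathbb F_{p^2}^\times$, and identify it with its Teichmüller lift. The kernel of reduction is pro-$p$, so $\operatorname{diag}(\lambda,\lambda^{-1})$ lifts to an element $t\in H$ of order $p^2-1$. Decompose $\mathbb Z_p^4=W\oplus W'$, where $t$ has eigenvalues $\lambda,\lambda^p$ on $W$ and their inverses on $W'$.

Let $t$ act by conjugation on $E=\operatorname{End}(\mathbb Z_p^4)$. Its eigenvalues are the $\lambda^k$ with
$$k\in\{0,\ \pm2,\ \pm(p-1),\ \pm(p+1),\ \pm2p\}.$$
These exponents are distinct modulo $p^2-1$, because $p\ge5$. Let $\varepsilon=\sum_ic_it^i\in\mathbb Z_p[\langle t\rangle]$ be the idempotent belonging to the conjugate pair of eigenvalues $\lambda^2,\lambda^{2p}$. Then $\mathfrak n=\varepsilon E$ lies in $\operatorname{Hom}(W',W)$, so $\mathfrak n\cdot\mathfrak n=0$.

Put $J=\operatorname{Hom}(W',W)+pE$. It is $t$-stable, and $J^2\subset pE\subset J$. So $1+J$ is a pro-$p$ group and $J^n\to0$. Define a map of $H\cap(1+J)$ to itself by
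$$\phi(x)=\prod_i(t^ixt^{-i})^{c_i},$$
with the factors in any fixed order. We claim that
$$x-1\in\mathfrak n+J^n\quad\Longrightarrow\quad\phi(x)\equiv1+\varepsilon(x-1)\bmod J^{n+1}.\tag{3}$$
To see this, expand each factor by the binomial series. The linear terms sum to $\varepsilon(x-1)$. Any product of two or more elements of $\mathfrak n+J^n$ lies in $J^{n+1}$, since $\mathfrak n\cdot\mathfrak n=0$.

Let $x_1\in H$ lift $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)\in\mathrm{SL}_2(\mathbb F_{p^2})$. Then $x_1\in1+J$. Modulo $p$, the map $x_1-1$ is a nonzero $\mathbb F_{p^2}$-linear map from $W'/pW'$ to $W/pW$. On such maps $t$ acts as multiplication by $\lambda^2$, so $\varepsilon$ acts as the identity. Hence $\varepsilon(x_1-1)\not\equiv0\bmod p$.

Put $x_{n+1}=\phi(x_n)$ and $N_n=\varepsilon(x_n-1)\in\mathfrak n$. By (3) and induction,
$$x_n\equiv1+N_n\bmod J^n,\qquad N_{n+1}\equiv N_n\bmod J^{n+1}.$$
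So $x_n$ converges to an element $1+N\in H$, with $N\in\mathfrak n$ and $N\equiv N_1\not\equiv0\bmod p$. ∎

Now let $\Gamma\subset\mathrm{Sp}_4(\mathbb Q)$ be arithmetic. By Proposition 1, and Lemma 2 with $r=2$ and $R=R(\Gamma)$, we have $\pi_1(X_\Gamma)\cong K/C$. For every prime $p$, the group $C$ contains all $u\in K\cap\mathrm{Sp}_4(\mathbb Q_p)$ with $(u-1)^2=0$. Suppose that $K/C$ has a nonabelian composition factor $S\notin\mathcal S$.

Let $K_\ell$ be the projection of $K$ to $\mathrm{Sp}_4(\mathbb Q_\ell)$. A continuous finite quotient of a closed subgroup of a product of the $K_\ell$ factors through finitely many coordinates. Filtering by the kernels of the successive projections shows that each of its composition factors is a section of one of those $K_\ell$.

In particular, $S$ is a section of some $K_p$. By (F1)–(F3), either $S=\mathrm{PSp}_4(\mathbb F_p)$ with $p\ge3$, or $S=\mathrm{PSL}_2(\mathbb F_{p^2})$ with $p\ge5$. These simple groups are pairwise nonisomorphic, so $S$ is not a section of any $K_\ell$ with $\ell\ne p$.

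Put $H=K\cap\mathrm{Sp}_4(\mathbb Q_p)$. Since $K/H$ embeds in $\prod_{\ell\ne p}K_\ell$, the group $S$ is not a composition factor of $K/HC$. It is therefore a composition factor of $H/(H\cap C)$.

By (F1)–(F3), we may choose coordinates in which $H\subset\mathrm{Sp}_4(\mathbb Z_p)$, and there are two possibilities for its reduction $\bar H$.

- **$\bar H=\mathrm{Sp}_4(\mathbb F_p)$.** Then $H=\mathrm{Sp}_4(\mathbb Z_p)$ by (F4). This group is generated by transvections by Lemma 3, so $H\subset C$.
- **$p\ge5$, and $\bar H$ contains a field extension subgroup $\mathrm{SL}_2(\mathbb F_{p^2})$ with index at most $2$.** By Lemma 4, the image of $H\cap C$ in $\bar H$ contains an element of order $p$. This image is normal, so it contains $\mathrm{SL}_2(\mathbb F_{p^2})$. As the kernel of reduction is pro-$p$, the group $H/(H\cap C)$ is solvable.

In both cases $H/(H\cap C)$ has no nonabelian composition factor. This contradiction proves Theorem C. ∎
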